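\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}[thm]{Problem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PS}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sT}{\mathcal T}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\pr}{pr}
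\DeclareMathOperator{\rk}{rk}

\title[Images and sweeping families]{Images of K-trivial varieties \\ and sweeping families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen two theorems of Lazi\'c and Peternell. First, we describe the meromorphic maps from a compact K\"ahler klt space with $c_1=0$ onto an orbifold with pseudoeffective canonical class. If the tangent sheaf is indecomposable, all images of smaller dimension are rationally connected. Second, we prove that a possibly singular Calabi-Yau or irreducible symplectic projective variety which is rationally swept out by abelian varieties, of any dimension, contains a uniruled divisor. We deduce that a projective manifold without rational curves which is swept out by abelian varieties is fibred in \'etale quotients of abelian varieties. This solves a problem of Lazi\'c and Peternell.
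\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lazi\'c and Peternell \cite{LP} proved two theorems relating $K$-trivial varieties to rational curves. One finds rational curves on the images of such a variety, the other on the variety itself. We extend both.

We work over $\C$. A normal compact K\"ahler space $X$ is called \emph{$K$-trivial} if it has klt singularities and $c_1(X)=0$. By the decomposition theorem \cite{HP19,BGL22}, it has a quasi-\'etale cover
\begin{equation}\label{eq:BB}
\gamma\colon B\times Z\to X,\qquad Z=\prod_{i\in I}X_i,
\end{equation}
where $B$ is a torus and each $X_i$ is Calabi-Yau or irreducible symplectic. These terms are used as in \cite[Definition 2.2]{LP}, except that we allow K\"ahler spaces and require dimension at least $2$. The number $\widetilde q(X)=\dim B$ is the augmented irregularity.

The first theorem of \cite{LP} concerns a dominant rational map from a projective Calabi-Yau or irreducible symplectic variety. The target is rationally connected if the map lowers the dimension or ramifies in codimension one. We prove the following; the notation in (i) is explained in Definition \ref{def:adapted}.

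\begin{thmA}\label{thm:A}
Let $X$ be a $K$-trivial space and let $f\colon X\dashrightarrow Y$ be a dominant meromorphic map to a compact K\"ahler manifold.
\begin{enumerate}[(i)]
\item Let $\Delta$ be an orbifold divisor on $Y$ adapted to $f$, for instance $\Delta=0$. If $K_Y+\Delta$ is pseudoeffective, then the ramification divisor of $f$ equals $f^*\Delta$, and $f\circ\gamma$ is a composition
$$B\times Z\longrightarrow (B/B')\times\prod_{i\in J}X_i\dashrightarrow Y$$
of a projection and a generically finite map, for a subtorus $B'\subseteq B$ and a subset $J\subseteq I$.
\item Assume that $\sT_X$ is not a direct sum of two non-zero subsheaves. Then $Y$ is projective and rationally connected, unless $\dim Y=\dim X$ and $f$ is \'etale at every smooth point of $X$ at which it is holomorphic.
\end{enumerate}
\end{thmA}

The hypothesis in (ii) involves no covers of $X$. It holds for Calabi-Yau and irreducible symplectic spaces, for their symmetric powers, and for all primitive symplectic spaces other than torus quotients (Proposition \ref{pro:indec}). The closest earlier result is the splitting theorem of Koll\'ar and Larsen \cite[Theorem 14]{KL09}, which gives the factorisation in (i) for projective $X$ with canonical singularities and $\Delta=0$. Our proof in the K\"ahler and orbifold setting is short, because the structure theory of $K$-trivial spaces is now available.

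\medskip

Most of the work goes into the second theme. By \cite[Theorem 6.6]{LP}, a Calabi-Yau or hyperk\"ahler \emph{manifold} covered by \emph{elliptic curves} contains a uniruled divisor. We remove both restrictions.

\begin{thmA}\label{thm:B}
Let $X$ be a $K$-trivial projective variety which is rationally swept out by abelian varieties of dimension $g>\widetilde q(X)$. Then $X$ contains a uniruled divisor. In particular, this holds for every $g\geq1$ if $X$ is Calabi-Yau or irreducible symplectic.
\end{thmA}

The inequality cannot be weakened, as abelian varieties show. Earlier extensions concern \emph{fibrations}. Anella \cite{Ane} found uniruled divisors on singular varieties with $\widetilde q=0$ and a genus one fibration. Diverio, Fontanari and Martinelli \cite{DFM} found rational curves on Calabi-Yau manifolds with an abelian fibration over a curve. For Lagrangian fibrations see \cite{HO09}. In Theorem \ref{thm:B} the members of the family may meet each other.

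A conjecture of Lang, in the form \cite[Conjecture 7.5]{LP}, predicts that Calabi-Yau and irreducible symplectic projective varieties are always swept out by abelian varieties. By Theorem \ref{thm:B}, it implies that they all contain uniruled divisors. Voisin \cite[Corollary 3]{Voi04} proved this implication for hypersurfaces.

\medskip

We then drop the assumption on the canonical class.

\begin{thmA}\label{thm:C}
Let $X$ be a projective manifold of dimension at least $2$ which is rationally swept out by abelian varieties and contains no uniruled divisor. Then there is an almost holomorphic map $\varphi\colon X\dashrightarrow W$ which contracts the general member of every sweeping family of abelian varieties, and whose general fibre is an \'etale quotient of an abelian variety.

Consequently, a torically chain connected projective manifold of dimension at least $2$ contains a uniruled divisor or is an \'etale quotient of an abelian variety.
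\end{thmA}

The next result answers \cite[Problem 7.6]{LP} affirmatively. That problem asks only for a klt base and for a description of the normalised fibres.

\begin{thmA}\label{thm:D}
In Theorem \ref{thm:C}, assume that $X$ contains no rational curve. Then $\varphi$ can be chosen so that:
\begin{enumerate}[(i)]
\item $\varphi$ is an equidimensional morphism onto a normal projective variety $W$;
\item the reduction of every fibre is smooth, irreducible, and an \'etale quotient of an abelian variety;
\item $W$ has quotient singularities.
\end{enumerate}
\end{thmA}

In Section \ref{sec:examples} we also construct an elliptically chain connected fourfold of Kodaira dimension $1$. It answers \cite[Problems 7.1 and 7.4]{LP} negatively.

\medskip

The arguments of \cite{LP,Voi04} use the pole of the $j$-function. This is unavailable for $g\geq2$, where families with moduli need not degenerate. Instead we show that, in the absence of uniruled divisors, translations by torsion sections are polarised automorphisms of finite ramified covers of $X$. Uniqueness for the Monge--Amp\`ere equation makes them local isometries of the Ricci-flat metric of $X$. They accumulate to local Killing fields, which exist only along the abelian factor. The use of non-ruled divisors goes back to Matsusaka and Mumford \cite{MM64}. Invariance under flat translations is familiar from semi-flat metrics \cite{GTZ13}.

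\section{Preliminaries}

We begin with the results we quote.

\begin{thm}\label{thm:known}
Let $X$ be a $K$-trivial space of dimension $n$ with a K\"ahler class $\alpha$, and let $\gamma$ be as in \eqref{eq:BB}.
\begin{enumerate}[(a)]
\item There is a unique closed positive current $\omega\in\alpha$ with bounded local potentials which is a Ricci-flat K\"ahler metric on $X_\reg$. If $\Omega$ generates $\OO_X(mK_X)$, then $\omega^n$ is a constant multiple of $|\Omega|^{2/m}$.
\item The sheaf $\sT_X$ is $\alpha$-polystable, and holomorphic tensors on $X_\reg$ are parallel.
\item The Ricci-flat metrics on the $X_i$ have restricted holonomy $\mathrm{SU}$ or $\mathrm{Sp}$. No quasi-\'etale cover of $Z$ has a non-zero reflexive $1$-form.
\item If $X$ is projective, every finite-dimensional complex representation of $\pi_1(Z_\reg)$ has finite image.
\end{enumerate}
\end{thm}

For (a) see \cite[Theorem 7.5]{EGZ09} and \cite[\S3]{CGGN}. For (b) and (c) see \cite[Theorem A]{Gue16} and \cite[Theorems A--C]{CGGN}. Part (d) is in \cite[\S13]{GGK19}: after a quasi-\'etale cover the representation extends over the singularities \cite{GKP16}, and a resolution has no symmetric differentials, so \cite{BKT13} applies.

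\begin{thm}[{\cite[Theorem A]{BEGZ10}}]\label{thm:MA}
On a compact K\"ahler manifold, two closed positive $(1,1)$-currents with bounded local potentials coincide if they lie in the same big class and have the same Monge--Amp\`ere measure.
\end{thm}

Recall that these measures put no mass on proper analytic subsets. We write $\nu$ for Nakayama's numerical dimension.

\begin{thm}[{\cite[Theorem 1.1]{Leh15}, as stated in \cite[Theorem 3.1]{GL13}}]\label{thm:red}
Let $D$ be a pseudoeffective divisor on a projective manifold $X$. There are a birational morphism $\pi\colon X'\to X$ from a projective manifold and a surjective morphism $f\colon X'\to S$ with connected fibres such that:
\begin{enumerate}[(a)]
\item $\nu(\pi^*D|_F)=0$ for a general fibre $F$;
\item $f$ contracts every irreducible curve $C$ through a very general point with $\pi^*D\cdot C=0$.
\end{enumerate}
\end{thm}

Points are not considered uniruled. A divisorial valuation is called uniruled if the corresponding prime divisor is. By Abhyankar's theorem \cite[VI.1.2]{Kol96}, if a non-uniruled divisorial valuation has a centre on a smooth model, then this centre is a divisor. Also, a rational map from a smooth variety to a projective variety without rational curves is a morphism \cite[Corollary 1.5]{KM98}.

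\begin{dfn}
A \emph{sweeping family} of dimension $g\geq1$ on a projective variety $X$ consists of an abelian scheme $q\colon\sA\to T$ of relative dimension $g$ over a smooth quasi-projective variety, and a dominant generically finite rational map $p\colon\sA\dashrightarrow X$. Its fibres are denoted by $A_t$. If such a family exists, $X$ is \emph{rationally swept out by abelian varieties} of dimension $g$.
\end{dfn}

A \emph{base change} will mean replacing $T$ by a variety \'etale over it.

\begin{rem}\label{rem:count}
Consider all rational maps from $g$-dimensional abelian varieties to $X$ which are generically finite onto their images. Their graphs are parametrised by countably many varieties, by the theory of Hilbert schemes. If one of these families dominates $X$, it can be cut down to a sweeping family through any prescribed general point of its total space. Hence our definition agrees with that of \cite[\S7]{LP}. Moreover, if $X$ has no sweeping family of dimension $g$, then the images of all these maps lie in a countable union of proper closed subsets.
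\end{rem}

\begin{nt}\label{nt:xi}
Let $U\subseteq T$ be a ball and $t\in U$. Each $v\in H_1(A_t,\R)$ is a real combination of periods, hence a holomorphic section of $\mathrm{Lie}(\sA/T)$ over $U$. It defines a vertical holomorphic vector field $\xi_v$ on $q^{-1}(U)$, whose flow consists of translations. For $v\in H_1(A_t,\Z)$, the flow at a rational time is the translation by a torsion section. For every $a\in A_t$, the map $v\mapsto\xi_v(a)$ is an isomorphism of real vector spaces $H_1(A_t,\R)\to T_aA_t$.
\end{nt}

The following lemma extends \cite[Proposition 5.2]{LP}, by the same argument.

\begin{lem}\label{lem:etale}
Let $(\sA,p)$ be a sweeping family on a non-uniruled projective manifold $X$. Let $C$ be a general complete intersection curve in a general $A_t$. Then $K_X\cdot p_*C=0$. After shrinking $T$, the map $p$ is \'etale wherever it is defined.
\end{lem}

\begin{proof}
The curve $C$ lies in the domain of $p$, where $K_\sA\sim p^*K_X+R$ with $R\geq0$ the ramification divisor. Thus $0=K_X\cdot p_*C+R\cdot C$. Both terms are non-negative, since $C$ moves in a covering family and $K_X$ is pseudoeffective by \cite{BDPP}. So both vanish, and $R$ does not dominate $T$.
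\end{proof}

\section{Rational connectedness of images}

In this section we prove Theorem \ref{thm:A}.

\begin{dfn}\label{def:adapted}
Let $f\colon X\dashrightarrow Y$ be a dominant meromorphic map from a normal compact space to a compact manifold of dimension $d$. Outside a subset of codimension $2$, the space $X$ is smooth and $f$ is holomorphic, so pullbacks of divisors are defined as Weil divisors. The \emph{ramification divisor} $R_f$ is the divisor of zeros of $f^*\Omega_Y^d\to\Omega_X^d$. A simple normal crossing divisor $\Delta=\sum(1-\frac1{m_j})P_j$, with integers $m_j\geq1$, is \emph{adapted to $f$} if every component of $f^*P_j$ has multiplicity at least $m_j$.
\end{dfn}

\begin{lem}\label{lem:summand}
In \eqref{eq:BB}, every direct summand of $\sT_{B\times Z}$ has the form
$$(V\otimes\OO)\oplus\bigoplus_{i\in I'}\pr_i^*\sT_{X_i}$$
for a subspace $V\subseteq\mathrm{Lie}(B)$ and a subset $I'\subseteq I$.
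\end{lem}

\begin{proof}
A projection onto the summand is parallel for a product of Ricci-flat metrics, by Theorem \ref{thm:known}(b). The restricted holonomy group is the product of those of the $X_i$. It acts trivially on $\mathrm{Lie}(B)$. The tangent spaces of the $X_i$ are non-trivial, irreducible and pairwise non-isomorphic representations of this product. The claim follows from Schur's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Step 1.} Assume that $K_Y+\Delta$ is pseudoeffective. Let $\sF\subseteq\sT_X$ be the saturated kernel of $df$. We show that $R_f=f^*\Delta$ and that $\sF$ is a direct summand.

First, $R:=R_f-f^*\Delta$ is effective. Take a general point of a prime divisor $D\subseteq X$. Near its image choose coordinates $y_j$ with $\Delta=\sum(1-\frac1{m_j})\{y_j=0\}$, and let $e_j$ be the order of $f^*y_j$ along $D$. If $e_j>0$, then $e_j\geq m_j$, so $f^*dy_j$ vanishes along $D$ to order at least $e_j-1\geq e_j(1-\frac1{m_j})$. Taking the wedge product gives $R\geq0$.

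Let $\alpha$ be a K\"ahler class and $n=\dim X$. Let $\pi\colon X'\to X$ be a resolution on which $f$ becomes a morphism $f'$. The determinant of $(\sT_X/\sF)^*$ is $f^*K_Y+R_f$. Since $c_1(X)=0$, we obtain
$$\deg_\alpha\sF=f'^*(K_Y+\Delta)\cdot(\pi^*\alpha)^{n-1}+R\cdot\alpha^{n-1}.$$
Both terms on the right are non-negative, while $\deg_\alpha\sF\leq0$ by semistability. Hence $R=0$ and $\deg_\alpha\sF=0$. As $\sF$ is saturated and $\sT_X$ is polystable, $\sF$ is a direct summand.

\medskip

\emph{Step 2.} The kernel of $d(f\circ\gamma)$ is therefore of the form described in Lemma \ref{lem:summand}. Set $J=I\setminus I'$. A component of a general fibre of $f\circ\gamma$ is a compact analytic set of dimension $\rk\sF$. It contains an open piece of a set
$$(b+\exp V)\times\prod_{i\in I'}X_i\times\{\text{point}\},$$
hence all of this set. So the Zariski closure of $\exp V$, which is a subtorus $B'$, has dimension $\dim V$. Thus $f\circ\gamma$ is constant on the general fibres of the projection to $(B/B')\times\prod_{i\in J}X_i$, and factors meromorphically through it. This space has dimension $\dim Y$, which proves (i).

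\medskip

\emph{Step 3.} For (ii), let $Y\dashrightarrow S$ be the MRC fibration, with $S$ a compact K\"ahler manifold. If $S$ is a point, then $Y$ is rationally connected, hence projective. Otherwise $S$ is not uniruled by \cite{GHS03}; see \cite[\S3]{CW} for these facts in the K\"ahler case. Then $K_S$ is pseudoeffective, by \cite{BDPP} if $S$ is projective and by \cite[Theorem 1.1]{Ou25} in general.

By Step 1, the kernel of the differential of $X\dashrightarrow S$ is a proper direct summand of $\sT_X$, so it is zero. Hence $\dim S=\dim Y=\dim X$, and we may take $S=Y$. Step 1 now gives $R_f=0$, so the Jacobian of $f$ vanishes nowhere.
\end{proof}

A $K$-trivial space is \emph{primitive symplectic} if it has rational singularities, $H^1(X,\OO_X)=0$, and $H^0(X,\Omega_X^{[2]})$ is spanned by a form $\sigma$ which is non-degenerate on $X_\reg$.

\begin{pro}\label{pro:indec}
The sheaf $\sT_X$ is indecomposable in the following cases:
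\begin{enumerate}[(i)]
\item $X$ is a quasi-\'etale quotient of a product of Calabi-Yau or irreducible symplectic spaces by a finite group which permutes the factors transitively;
\item $X$ is primitive symplectic and is not a quasi-\'etale quotient of a torus.
\end{enumerate}
\end{pro}

\begin{proof}
In (i), a summand pulls back to an invariant summand, and Lemma \ref{lem:summand} applies.

In (ii), suppose that $\sT_X=\sF\oplus\sG$ with $\sF,\sG\neq0$. The three components of $\sigma$ for this splitting are reflexive $2$-forms, so only one is non-zero. By non-degeneracy it is the mixed one, so $\sF$ and $\sG$ are isotropic. By assumption there is a factor $X_i$ in \eqref{eq:BB}. Its tangent sheaf lies in the pullback of $\sF$ or of $\sG$ by Lemma \ref{lem:summand}, hence is isotropic for $\gamma^*\sigma$. It is also orthogonal to the other factors, because $X_i$ has no reflexive $1$-forms. This contradicts the non-degeneracy of $\sigma$.
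\end{proof}

\section{Translations by torsion sections}

This section is algebraic and makes no assumption on the canonical class.

\begin{lem}\label{lem:vertical}
Let $k$ be the function field of a complex variety and let $A$ be an abelian variety over $k$. Let $v$ be a non-uniruled divisorial valuation of $k(A)$ whose restriction $w$ to $k$ is non-trivial. Then $A$ has potentially good reduction at $w$, and $v$ is invariant under the translations by $A(k)$.
\end{lem}

\begin{proof}
The residue field of $v$ has transcendence degree at most $\dim A$ over that of $w$. Hence $w$ is a multiple of a divisorial valuation, by \cite[Lemma 2.45]{KM98}. Let $s$ be a uniformiser of $w$, and put $e=v(s)$ and $k'=k(s^{1/e})$. Choose an extension $v'$ of $v$ to $k'(A)$, with restriction $w'$ to $k'$.

The field $k'(A)$ is obtained from $k(A)$ by adjoining an $e$-th root of a $v$-unit. So $v'$ is unramified over $v$, and $s^{1/e}$ is a uniformiser of both $v'$ and $w'$. Therefore $\OO_{v'}$ is a local ring of a smooth $\OO_{w'}$-scheme. Moreover $v'$ is not uniruled, as its residue field is finite over that of $v$.

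Let $N$ be the N\'eron model of $A_{k'}$ over $\OO_{w'}$, with special fibre $N_0$. By the N\'eron mapping property, the generic point of $A_{k'}$ extends to a morphism $\operatorname{Spec}\OO_{v'}\to N$. Thus $v'$ has a centre on the regular scheme $N$, contained in $N_0$. By Abhyankar's theorem this centre is a component of $N_0$.

Geometrically, each component of $N_0$ is isomorphic to the identity component. By Chevalley's theorem, the latter is uniruled unless it is an abelian variety. So it is an abelian variety, and $N$ is an abelian scheme by \cite[7.4, Theorem 5]{BLR90}. Hence $v'$ is the order of vanishing along $N_0$. Translations extend to automorphisms of $N$, so they fix $v'$ and its restriction $v$.
\end{proof}

The next proposition is the key to Theorems \ref{thm:B}--\ref{thm:D}.

\begin{pro}\label{pro:key}
Let $X$ be a normal projective variety without uniruled divisors, and let $(\sA,p)$ be a sweeping family on $X$. Let $\rho\colon\widehat X\to X$ be the normalisation of $X$ in $\C(\sA)$, and let $L=\rho^*H$ for an ample Cartier divisor $H$.
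\begin{enumerate}[(i)]
\item The translation $\tau$ by any torsion section of $\sA$ induces an automorphism of $\widehat X$, and $\tau^*L\sim_\Q L$.
\item After shrinking $T$, the map $p$ is a morphism which contracts no divisor.
\end{enumerate}
\end{pro}

\begin{proof}
Let $k=\C(T)$ and let $A$ be the generic fibre of $\sA$. Since $\rho$ is finite, no prime divisor of $\widehat X$ is uniruled. If its valuation is trivial on $k$, it corresponds to a prime divisor of $A$, by Abhyankar's theorem. Otherwise we call it \emph{vertical}; it is then fixed by all translations, by Lemma \ref{lem:vertical}. For a divisor $D$ on $A$, let $\widehat D$ be its birational transform on $\widehat X$, in which contracted components are discarded.

\medskip

\emph{Step 1.} Let $r$ be the order of $\tau$ and let $D$ be a divisor on $A$. By the theorem of the square, $r(\tau^*D-D)=\Div_A(\phi)$ for some $\phi\in k(A)^*$. The function $c=\prod_{i=0}^{r-1}(\tau^i)^*\phi$ has trivial divisor on $A$. Put $\psi=\phi^r/c$. For the valuation $v$ of a vertical divisor we have $v((\tau^i)^*\phi)=v(\phi)$, and so $v(\psi)=0$. Hence
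\begin{equation}\label{eq:psi}
\Div_A(\psi)=r^2(\tau^*D-D),\qquad \Div_{\widehat X}(\psi)=r^2\big(\widehat{\tau^*D}-\widehat D\big).
\end{equation}

\medskip

\emph{Step 2.} We claim that $p$ contracts no prime divisor $D$ of $A$. Suppose that it does. After a base change, the components of the pullback of $D$ are still contracted. Torsion points are dense in $A_{\bar k}$. So after a base change, and with the corresponding new $\widehat X$, we may assume that $\tau^*D\neq D$ for some torsion translation $\tau$.

Since $\rho$ is finite, $\widehat D=0$. By \eqref{eq:psi}, the function $\psi$ has no poles on the normal projective variety $\widehat X$, so it is constant. This contradicts $\Div_A(\psi)\neq0$.

\medskip

\emph{Step 3.} The prime divisors of $\widehat X$ thus consist of \emph{all} prime divisors of $A$ and of the vertical divisors. The birational map $\tau$ permutes the former and fixes the latter, so it is an isomorphism in codimension one. Write $L=\widehat D+V$ with $V$ vertical. By \eqref{eq:psi}, the birational transform $\tau^*L=\widehat{\tau^*D}+V$ is $\Q$-linearly equivalent to $L$. So $\tau$ preserves the very ample complete linear system $|mL|$ for $m$ large and divisible. This proves (i).

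\medskip

\emph{Step 4.} The maps $p$ and $\sA\dashrightarrow\widehat X$ have the same indeterminacy locus, as $\sA$ is normal and $\rho$ is finite. The formation of this locus commutes with \'etale base change. By (i), applied to all base changes, its trace on $A_{\bar k}$ is a proper closed subset invariant under all torsion translations. It is therefore empty, and $p$ is a morphism after shrinking $T$. Finally, $p$ contracts only finitely many divisors, and none of them dominates $T$ by Step 2. This proves (ii).
\end{proof}

\section{From abelian varieties to uniruled divisors}

Let $X$ be a $K$-trivial projective variety with a cover \eqref{eq:BB}. Fix an ample Cartier divisor $H$, and let $\omega\in c_1(H)$ be the Ricci-flat current. By a \emph{holomorphic Killing field} we mean a holomorphic vector field whose real flow preserves the metric. For $x\in X_\reg$, let $\sF_x\subseteq T_xX$ be the complex span of the values at $x$ of all germs of such fields. Recall that $\gamma$ is \'etale over $X_\reg$.

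\begin{lem}\label{lem:killing}
Over $X_\reg$ we have $\gamma^*\sF=\pr_B^*\sT_B$. In particular, $\sF$ is a subbundle of rank $\widetilde q(X)$.
\end{lem}

\begin{proof}
Since $H^1(Z,\OO_Z)=0$, the class $\gamma^*H$ is a sum of pullbacks of ample classes on $B$ and $Z$. By uniqueness, $\gamma^*\omega$ is the product of a flat metric on $B$ and a Ricci-flat metric $\omega_Z$. Constant fields on $B$ are Killing. The $Z$-component of a holomorphic Killing field, restricted to a slice $\{b\}\times Z$, is a holomorphic Killing field for $\omega_Z$. So it suffices to show that there is no non-zero germ of such a field on $Z_\reg$.

The metric $\omega_Z$ is real analytic by elliptic regularity. By Nomizu's theorem \cite{Nom60}, a germ of a Killing field on a simply connected real analytic Riemannian manifold extends globally; completeness is not required. Hence the germs of Killing fields form a local system of finite rank on $Z_\reg$. The holomorphic ones form a local subsystem, by the identity principle. Its monodromy is finite by Theorem \ref{thm:known}(d).

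A non-zero germ therefore gives a non-zero holomorphic vector field on a quasi-\'etale cover of $Z$. This field is parallel by Theorem \ref{thm:known}(b). Its metric dual is a parallel, hence holomorphic, $(1,0)$-form. This contradicts Theorem \ref{thm:known}(c).
\end{proof}

Theorem \ref{thm:B} is contained in the following more precise statement.

\begin{thm}\label{thm:tangent}
Let $X$ be a $K$-trivial projective variety without uniruled divisors. Then every sweeping family $(\sA,p)$ is tangent to $\sF$, that is,
$$dp(\sT_{\sA/T})\subseteq p^*\sF$$
wherever $p$ is defined and takes values in $X_\reg$. In particular, its dimension is at most $\widetilde q(X)$.
\end{thm}

\begin{proof}
\emph{Step 1.} By Proposition \ref{pro:key}(ii), we may assume that $p$ is a morphism contracting no divisor. Let $\Omega$ generate $\OO_X(mK_X)$. The preimage of the singular locus of $X$ has codimension at least $2$, so $p^*\Omega$ is a regular pluricanonical form on $\sA$. Take local coordinates $t$ on $T$ and linear coordinates $z$ on $\mathrm{Lie}(\sA/T)$. Since the fibres are compact, this form reads
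$$h(t)\,(dt_1\wedge\dots\wedge dt_{n-g}\wedge dz_1\wedge\dots\wedge dz_g)^{\otimes m}.$$
It is therefore invariant under translations by sections.

\medskip

\emph{Step 2.} Let $\tau$ be the translation by a torsion section, defined after some base change. By Proposition \ref{pro:key}(i), it acts on the corresponding cover $\rho\colon\widehat X\to X$. Let $\mu\colon X'\to\widehat X$ be a projective resolution, and set
$$\omega_1=(\rho\circ\mu)^*\omega,\qquad\omega_2=(\rho\circ\tau\circ\mu)^*\omega.$$
These are closed positive currents with bounded local potentials. Since $\tau^*L\sim_\Q L$, both lie in the big class $c_1(\mu^*L)$. By Step 1 and Theorem \ref{thm:known}(a), their Monge--Amp\`ere measures agree on a dense Zariski open set, hence everywhere. Theorem \ref{thm:MA} gives $\omega_1=\omega_2$, so
\begin{equation}\label{eq:isometry}
\tau^*p^*\omega=p^*\omega.
\end{equation}

\medskip

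\emph{Step 3.} Let $a\in A_t$ be a point at which $p$ is \'etale and such that $p(a)\in X_\reg$. Choose a ball $U$ around $t$ and a class $v\in H_1(A_t,\Z)$. At a rational time, the flow of $\xi_v$ is the translation by a torsion section over $U$. This section is a branch of an algebraic torsion section over a finite \'etale cover of $T$, so \eqref{eq:isometry} holds for it.

The form $p^*\omega$ is smooth near $a$. By continuity, the flow of $\xi_v$ preserves it there at all small real times. Thus $p_*\xi_v$ is a germ of a holomorphic Killing field at $p(a)$. The vectors $\xi_v(a)$ span $T_aA_t$, so $dp(T_aA_t)\subseteq\sF_{p(a)}$. The points $a$ considered are dense in $\sA$, and the theorem follows.
\end{proof}

\section{Manifolds with few rational curves}

We first reduce Theorem \ref{thm:C} to the $K$-trivial case.

\begin{proof}[Proof of Theorem \ref{thm:C}]
A uniruled variety of dimension at least $2$ contains a uniruled divisor, so $X$ is not uniruled.

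\medskip

\emph{Step 1.} Consider birational morphisms $\pi\colon X'\to X$ from projective manifolds, together with fibrations $f\colon X'\to S$ which contract the general member of every sweeping family. The constant map is an example. Choose one with $\dim S$ maximal, and let $F$ be a very general fibre. We claim that $\nu(K_F)=0$.

Let $M$ be ample on $S$ and put $D=K_{X'}+f^*M$. Theorem \ref{thm:red}, applied to $D$, gives $\pi'\colon X''\to X'$ and $f'\colon X''\to S'$. By Lemma \ref{lem:etale} on $X'$, the divisor $D$ has degree zero on general complete intersection curves in general members of any sweeping family. So $f'$ contracts these members.

On a very general fibre $F'$ of $f'$, the divisor $\pi'^*K_{X'}$ is pseudoeffective and $\nu(\pi'^*D|_{F'})=0$. Hence $f\circ\pi'$ contracts $F'$. By maximality, $F'$ maps birationally onto a fibre $F$ of $f$. As $D|_F\sim K_F$, the claim follows.

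\medskip

\emph{Step 2.} By \cite[V.4.9]{Nak04} and \cite[Corollaire 3.4]{Dru11}, a projective manifold with $\nu(K_F)=0$ has a birational contraction $F\dashrightarrow F_0$ to a $\Q$-factorial terminal projective variety with $K_{F_0}\sim_\Q0$. We claim that $F_0$ has no uniruled divisor.

Write $K_{X'}\sim\pi^*K_X+E$, where $E\geq0$ is supported on the whole exceptional locus. The rational curves of $X$ lie in countably many closed subsets $\Sigma_j$ of codimension at least $2$. Since $F$ is very general, it meets each $\pi^{-1}(\Sigma_j)\setminus E$ in codimension at least $2$. So every uniruled divisor of $F$ lies in $E$.

Now push the relation $K_F\sim\pi^*K_X|_F+E|_F$ forward to $F_0$. As $\pi^*K_X|_F$ is pseudoeffective and $K_{F_0}\sim_\Q0$, the divisor $E|_F$ is contracted. This proves the claim.

\medskip

\emph{Step 3.} Let $(\sA,p)$ be a sweeping family on $X$ of the largest possible dimension $g$. The variety $F_0$ is covered by finite images of an abelian variety of dimension $\widetilde q(F_0)$. As $F$ is very general, Remark \ref{rem:count} gives $\widetilde q(F_0)\leq g$.

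Let $(\sA',p')$ be any sweeping family. By Proposition \ref{pro:key}(ii) and Lemma \ref{lem:etale}, we may assume that $p$ and $p'$ are \'etale morphisms. We claim that
\begin{equation}\label{eq:incl}
dp'(T_{a'}A'_{t'})\subseteq dp(T_aA_t)\quad\text{whenever }a\in A_t,\ a'\in A'_{t'},\ p(a)=p'(a').
\end{equation}
This is a closed condition on $\sA\times_X\sA'$, which is \'etale over $X$. So it suffices to check it over general points of very general fibres $F$.

Since $f$ contracts the general $A_t$, it induces a rational map $T\dashrightarrow S$. Each component of the fibre of this map over $f(F)$ parametrises a sweeping family on $F_0$. The same holds for $\sA'$. By Step 2 and Theorem \ref{thm:tangent}, all these families are tangent to one subbundle of rank at most $g$. The right side of \eqref{eq:incl} has dimension $g$, so it is the fibre of that subbundle. This proves \eqref{eq:incl}.

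\medskip

\emph{Step 4.} Take $\sA'=\sA$ in \eqref{eq:incl}. It shows that $\sT_{\sA/T}$ descends to a regular foliation $\sG$ on the open set $X^\circ=p(\sA)$. Each $A_t$ is compact and maps to a leaf by a local isomorphism. So the leaves are the compact manifolds $p(A_t)$, and $A_t\to p(A_t)$ is finite \'etale.

The cycles $p_*[A_t]$ have constant degree, so each is determined by its support. Hence the morphism $\sA\to\Chow(X)$, $a\mapsto p_*[A_{q(a)}]$, descends to $X^\circ$, and the fibres of the resulting morphism are the leaves. It defines an almost holomorphic map $\varphi\colon X\dashrightarrow W$. By \eqref{eq:incl}, it contracts the general member of every sweeping family.

\medskip

\emph{Step 5.} Finally, let $X$ be chain connected by a covering family whose general member is birational to an abelian variety. By Remark \ref{rem:count}, $\varphi$ contracts the general members. Let $G$ be a general fibre of $\varphi$; then $\varphi$ is holomorphic and proper near $G$. A member which meets $G$ is a limit of general members lying in fibres which converge to $G$, so it is contained in $G$. Thus no chain leaves $G$, and $G=X$.
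\end{proof}

To prove Theorem \ref{thm:D}, we show that the foliation $\sG$ has no singularities on $X$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We keep the \'etale morphism $p\colon\sA\to X^\circ$ from the previous proof.

\medskip

\emph{Step 1.} We complete the family. After a base change, $\sA$ has a polarisation and a level $3$ structure. It is then induced by a morphism from $T$ to a quasi-projective fine moduli scheme $\mathcal M$. Choose a smooth projective compactification $\overline T$ on which this map extends to a morphism to a projective closure of $\mathcal M$.

Given $t\in\overline T$, choose a smooth projective curve $C\to\overline T$ whose image contains $t$ and meets $T$. Let $A$ be the induced abelian variety over $\C(C)$. Normalise the closure of its image in $X\times C$ in the function field of $A$. The fibres of this model over $C$ are finite over $X$, so their components are non-uniruled divisors. By Lemma \ref{lem:vertical}, $A$ has potentially good reduction everywhere on $C$. Hence $t$ maps to $\mathcal M$.

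Thus $\sA$ extends to an abelian scheme $\overline\sA\to\overline T$. Since $X$ has no rational curves, $p$ extends to a surjective morphism $p\colon\overline\sA\to X$. For $H$ ample on $X$, the divisor $p^*H|_{A_t}$ is nef with constant positive top self-intersection, hence ample. So $p$ is finite on every $A_t$.

\medskip

\emph{Step 2.} Let $\Lambda$ be the local system on $\overline\sA$ formed by the fields $\xi_v$ with $v\in H_1(A_t,\Q)$. We claim that $\Lambda|_\sA$ descends to a local system $\mathbb V$ of holomorphic vector fields on $X^\circ$.

Let $a\in A_t$ and $a'\in A_{t'}$ be points of $\sA$ with the same image $x$. Then $A_t$ and $A_{t'}$ are finite \'etale covers of the same leaf. The component of their fibre product through $(a,a')$ maps to both by isogenies, once these points are taken as origins. So the values of $\Lambda$ at $a$ and at $a'$ have the same image in $T_xX$.

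This holds at all points near $x$. Therefore a germ $p_*\xi_v$ coming from $a$ agrees, at each such point, with one of the countably many germs $p_*\xi_{v'}$ coming from $a'$. By Baire's theorem it agrees with one of them identically. The claim follows.

\medskip

\emph{Step 3.} We extend $\mathbb V$ to $X$. Let $P\subseteq X\setminus X^\circ$ be a prime divisor, and let $Q\subseteq\overline\sA$ be a prime divisor mapping onto $P$. Then $Q$ is a component of $\overline\sA\setminus\sA$, so it is a union of fibres $A_t$. Near a general point of $Q$, the map $p$ has the form
$$(z_1,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n),\qquad Q=\{z_1=0\}.$$
Let $\sigma$ generate the local deck group. By Step 2, for each $v$ there is a $v'$ with $\sigma_*\xi_v=\xi_{v'}$. But $\xi_v$ is tangent to $Q$, and $\sigma$ fixes $Q$ pointwise. So $\xi_v=\xi_{v'}$ along $Q$, which forces $v=v'$.

Thus each $\xi_v$ is $\sigma$-invariant and descends to a holomorphic vector field. This extends $\mathbb V$ over the general point of $P$. The remaining locus has codimension at least $2$ in the manifold $X$. The local system extends over it, and its sections extend as vector fields by Hartogs' theorem. By continuity, $dp$ identifies $\Lambda$ with the pullback of $\mathbb V$ on all of $\overline\sA$.

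\medskip

\emph{Step 4.} Suppose that $dp$ kills a non-zero vector of some $T_aA_t$. This vector is $\xi_v(a)$ for a class $v\in H_1(A_t,\R)$. The corresponding local section of $\mathbb V\otimes\R$ is a vector field vanishing at $p(a)$. So $p$ contracts the trajectory of $\xi_v$ through $a$, contradicting the finiteness of $p|_{A_t}$.

Hence $\mathbb V\otimes\OO_X\to\sT_X$ has constant rank $g$. Its image is a regular foliation extending $\sG$. As before, its leaves are the manifolds $p(A_t)$, $t\in\overline T$, and they are \'etale quotients of the $A_t$.

The morphism $\overline\sA\to\Chow(X)$, $a\mapsto p_*[A_{q(a)}]$, is constant on the fibres of $p$. Since $p$ is proper and $X$ is normal, it descends to $X$. Let $\varphi\colon X\to W$ be the Stein factorisation. Its fibres are the leaves, which proves (i) and (ii).

The leaves are compact and of bounded volume, so their holonomy groups are finite \cite{Eps76}. By Reeb stability, the normal variety $W$ is locally the quotient of a smooth transversal by such a group. This proves (iii).
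\end{proof}

\section{Examples of elliptically chain connected manifolds}\label{sec:examples}

We use the definitions of \cite[\S4]{LP}. Families are parametrised by projective varieties, so chains may contain degenerate members. A family is chain connecting if and only if its almost holomorphic quotient \cite[Proposition 4.2]{LP} is a point.

\begin{exa}
Let $E$ be an elliptic curve with a point $\varepsilon$ of order $2$. Let $X$ be the bielliptic surface obtained by dividing $E\times E$ by $(x,y)\mapsto(x+\varepsilon,-y)$. Let $C_t$ be the image of $\{y=x+t\}$. Its preimage is the union of a translate of the diagonal and a translate of the antidiagonal. So any two curves $C_t$ meet, and $X$ is elliptically chain connected without containing a rational curve.

The second alternative in Theorem \ref{thm:C} therefore occurs already for elliptic curves. It must also be allowed for in \cite[Theorems 6.8 and 6.12]{LP}, as stated in the arXiv version: an irreducible family can become reducible on an \'etale cover. We have not used those statements.
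\end{exa}

\begin{exa}
Let $Q\subseteq\PS^6$ be the cone over the Segre variety $\PS^1\times\PS^2$. It has two small resolutions
$$P^+=\PS_{\PS^1}\big(\OO\oplus\OO(1)^{\oplus3}\big),\qquad P^-=\PS_{\PS^2}\big(\OO\oplus\OO(1)^{\oplus2}\big).$$
Let $X^\pm\to P^\pm$ be the double covers branched along a general octic section of $Q$. They are smooth projective fourfolds, isomorphic in codimension one. If $u\colon X^+\to\PS^1$ is the projection, then $K_{X^+}\sim u^*\OO(1)$. So both have Kodaira dimension $1$.

A general fibre $F$ of $u$ is a double cover of $\PS^3$ branched along a smooth octic. It has Picard number $1$ and is covered by elliptic curves, see \cite[Example 4.8]{LP}. Choose an irreducible covering family $(C_t)$ of such curves on $X^+$. By Lemma \ref{lem:etale}, the canonical class of every smooth model has degree zero on the general $C_t$. So on a common resolution of $X^+$ and $X^-$ this curve avoids the exceptional divisors.

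Let $\psi\colon X^-\dashrightarrow S$ be the quotient by the transformed family, and suppose that $\dim S>0$. A general very ample divisor on $S$ gives a divisor on $X^-$ disjoint from the general $C_t$. Its transform $D$ on $X^+$ satisfies $D\cdot C_t=0$. As $F$ has Picard number $1$, $D$ does not meet $F$. Hence $\psi$ contracts the transforms of the general fibres of $u$. But all these transforms contain the preimage of the exceptional plane of $P^-\to Q$. This is impossible, since $\psi$ is almost holomorphic.

So $X^-$ is elliptically chain connected. On $X^+$, every covering family of elliptic curves is contracted by $u$, by Lemma \ref{lem:etale}. Thus elliptic chain connectedness does not imply $\kappa\leq0$, and it is not a birational invariant of projective manifolds.
\end{exa}

\section{Open problems}

Theorem \ref{thm:A} does not say which rationally connected targets occur.

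\begin{prb}
Is every rationally connected variety rationally dominated by a Calabi-Yau variety?
\end{prb}

Theorem \ref{thm:B} does not produce rational curves without a sweeping family. On the other hand, it shows that a positive answer to the next question would disprove Lang's conjecture.

\begin{prb}
Is there a projective Calabi-Yau variety, possibly singular, without uniruled divisors?
\end{prb}

\end{document}
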